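# Memory Complexity of the Big Match Without a Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player in the Big Match watches an adversarial binary sequence and may stop once. We require him to follow a randomized, time-invariant rule whose state is hidden from the opponent, and ask how many states he needs in the first $n$ stages to secure the value up to $\varepsilon$. For the lim inf of the average payoff, Hansen, Ibsen-Jensen and Koucký showed that $(\log n)^{O(1)}$ states suffice and asked whether far fewer would do. We settle this question. For every $c>0$, $c\log n$ states suffice, whereas $o(\log n)$ states guarantee no positive payoff. We also show that $\varepsilon$-optimality at every large horizon requires $\Omega(\varepsilon^{-1}\log n)$ states. This matches, in both parameters, the upper bound of Hansen, Ibsen-Jensen and Neyman for general stochastic games. Our upper bound uses a Morris counter to schedule a finite-state bias machine, and extends to all absorbing games. Both lower bounds follow from a Hellman–Cover type inequality that holds across all time scales at once.

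## I. Introduction

The Big Match [2], [3] is the basic example of a stochastic game in which good long-run play requires memory. The classical strategies keep an exact count of the opponent's moves, so they use order $n$ states in $n$ stages. A player who is told the stage number for free needs only two hidden states [7]. Storing the stage number takes memory too, however. This paper determines the cost when everything the player remembers, including the time, is charged to him.

The game is as follows. At stage $t=1,2,\ldots$ the opponent picks $y_t\in\{0,1\}$, and the player simultaneously decides whether to stop. While he continues, his payoff is $r_t=y_t$. If he stops at stage $t$, he receives $1-y_t$ at that stage and at every later one. Write $\bar r_n=\frac1n\sum_{t\le n}r_t$. The value of the game is $1/2$.

A *machine* has states $1,2,\ldots$, stopping probabilities $s(\cdot)$, and a randomized update rule $F$. At stage $t$ it stops with probability $s(M_t)$, and otherwise moves according to
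$$M_{t+1}=F(M_t,y_t),\qquad M_1=1 .$$
Neither $s$ nor $F$ depends on $t$, and the state is frozen after a stop. The opponent knows the machine but sees neither its state nor its coins. Her strategy is therefore a random sequence $(y_t)$ independent of those coins.

As in [6], [9], memory is measured by $S_n=\max_{t\le n}M_t$. A machine *uses memory $f$* if $\Pr(S_n>f(n))\to0$ against every opponent. Its guaranteed long-run payoff is
$$V=\inf_{\text{opponents}}\ \mathbb E\Big[\liminf_{n\to\infty}\bar r_n\Big].$$

Hansen, Ibsen-Jensen and Koucký [6] achieved $V\ge\frac12-\varepsilon$ with $O(\log\log n)$ bits, that is, with $(\log n)^{O(1)}$ states. With lim sup in place of lim inf, they showed that arbitrarily slowly growing memory is enough. They left open whether very small memory can also suffice for the lim inf. Our first two theorems locate the threshold exactly.

**Theorem 1.** *Let $\varepsilon,\delta\in(0,1)$, $c>0$, and $B=\varepsilon^{-1}(5+\log(1/\varepsilon))$. There is a machine with $V\ge\frac12-\varepsilon$ such that, against every opponent,*
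$$\Pr\big(S_n\le\max\{2B,\,c\log n\}\text{ for all }n\big)\ge1-\delta ,$$
*and almost surely $S_n\le c\log n$ for all large $n$.*

The construction adapts the design that Berg, Ordentlich and Shayevitz [1] used for entropy estimation. There, a Morris counter replaces the clock that a time-invariant machine lacks, and each completed count triggers a finite-state bias machine that does the averaging. When the two parts are stored side by side, their numbers of states multiply. We restart the counter at random, in a way that allows it to be erased whenever the bias machine runs. The numbers of states then add.

**Theorem 2.** *Suppose that $\liminf_n f(n)/\log n=0$. Then every machine that uses memory $f$ has $V=0$. Moreover, every machine that satisfies $\Pr(S_n\le f(n)\text{ for all }n)\ge1-\delta$ against every opponent has $V\le\delta$.*

Thus, for each $\varepsilon\in(0,1/2)$, a machine with $V\ge\frac12-\varepsilon$ that uses memory $f$ exists *if and only if* $\liminf_n f(n)/\log n>0$. In bits, $\log\log n-C$ are enough for every constant $C$, and $\log\log n-\omega(1)$ are not. The results of [6] concern a single strategy that obeys its space bound with probability $1-\delta$ for every $\delta$. Theorem 2 rules out such a strategy with $o(\log\log n)$ bits, so the answer to their question is negative.

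There is a second standard criterion. A machine is *uniformly $\varepsilon$-optimal* if, for some $n_0$, we have $\mathbb E\,\bar r_n\ge\frac12-\varepsilon$ for all $n\ge n_0$ and all opponents. Here the constant in front of $\log n$ can no longer be small.

**Theorem 3.** *Let $0<\varepsilon\le1/20$. If a uniformly $\varepsilon$-optimal machine satisfies $\limsup_n\Pr(S_n>f(n))<1/8$ against every opponent, then*
$$\liminf_{n\to\infty}\frac{f(n)}{\log n}\ge\frac{10^{-5}}{\varepsilon}.$$

Hansen, Ibsen-Jensen and Neyman [9, Theorem 1] proved that every finite zero-sum stochastic game has a time-invariant, uniformly $\varepsilon$-optimal strategy with $\limsup_n S_n/\log n=O(1/\varepsilon)$ almost surely. Theorem 3 shows that this is optimal in both $n$ and $\varepsilon$. The worst-case memory complexity of uniform optimality without a clock is therefore $\Theta(\varepsilon^{-1}\log n)$.

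Finally, we extend Theorem 1 to absorbing games, which are defined in Section VI.

**Theorem 4.** *Consider a finite absorbing game with payoffs in $[0,1]$ and value $v$. For $0<\varepsilon\le1/5$, $\delta\in(0,1)$ and $c>0$, there is a machine with $V\ge v-7\varepsilon$ that satisfies the memory bounds of Theorem 1.*

## II. Related work

Gillette [2] introduced the Big Match, and Blackwell and Ferguson [3] solved it. Kohlberg [4] extended the solution to absorbing games, and Mertens and Neyman [5] to all finite stochastic games. Finite automata cannot play the Big Match near-optimally; see [15].

The study of how fast memory must grow began in [6]. The strategies there apply a counting strategy to a sparse random sample of the stages and play safely elsewhere. We use this idea too. With a free clock, two hidden states suffice in the Big Match [7] and three in absorbing games [8]. The strategy of [9] replaces the Mertens–Neyman counter by a Morris-like approximate counter, and it works even when the state is public.

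The lower bounds in [6], [9] concern deterministic updates, public states, or the smallest probabilities that a strategy must use. For randomized machines with hidden states, we know of no earlier bound on the growth of $S_n$ beyond its being unbounded.

Our lower bounds belong to the theory of finite-memory inference. Hellman and Cover [11] showed that an $m$-state machine can amplify a likelihood ratio $\kappa$ to at most $\kappa^{O(m)}$. Leighton and Rivest [12] used spanning-tree formulas for related estimation bounds. Applying such a bound separately at each time scale is not enough for us, because the same states might serve every scale. Lemma 6 shows that they cannot. The log-determinant in its proof is familiar from the theory of Markov loop measures [16].

## III. Preliminaries

### A. Notation

We use $\log$ for the binary logarithm and $\ln$ for the natural one. We write $[m]=\{1,\ldots,m\}$ and $\bar y_n=\frac1n\sum_{t\le n}y_t$. The all-ones column vector is $\mathbf 1$, and inequalities between vectors are entrywise.

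### B. Morris Counter with Restarts

A Morris counter [10] with base $R\ge4$ leaves level $\ell\ge1$ with probability $R^{-\ell}$ at each stage, so its level tracks the logarithm of the elapsed time. In our version, a fair coin decides what happens when it leaves. The counter either moves to level $\ell+1$, or raises an *alarm* and later restarts from level 1. A *sojourn* is an uninterrupted stay at one level.

**Lemma 1.** *The counter has the following properties.*

1. *A sojourn at level $\ell$ lasts at most $R^{\ell/2}$ stages with probability at most $R^{-\ell/2}$.*
2. *From any level at most $\ell$, the expected number of alarms before level $\ell+1$ is reached is at most $2^\ell$.*
3. *From any level below $\ell$, the counter runs for at most $4R^{\ell-1}$ stages in expectation before level $\ell$ is reached.*

The gaps between alarms are heavy tailed. Alarms are thus very sparse, yet an interval $[n,2n]$ contains one with probability bounded away from zero. This is the familiar behavior of renewal processes with infinite mean [17, Ch. XIV].

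### C. Finite-State Bias Machine

To detect an excess of zeros we use a truncated form of the counting strategies of [3], [4]. Fix $\gamma>1$ and an integer $a\ge1$. A *test of length $a$* starts at position $k=1$. At position $k$ it stops the game with probability
$$s_k=(1-1/\gamma)\,\gamma^{k-a}.$$
Otherwise it moves to $k+1$ on input 0 and to $k-1$ on input 1. The test ends when it stops or leaves $[a]$.

**Lemma 2.** *Suppose that at each stage the input and the decision to stop are conditionally independent given the past. Then, even if the test may be cut off before it ends,*
$$\Pr(\text{stop on input }1)-\gamma\Pr(\text{stop on input }0)\le\gamma^{1-a}.$$

Both lemmas are proved in the Appendix.

## IV. Upper Bound: A Strategy with $c\log n$ States

This section proves Theorem 1. We describe the machine, count its states, and then analyze its payoff. Set
$$\gamma=1+\varepsilon,\qquad R=\max\{64,\ 4/\delta^2,\ 2^{8B/c}\},\qquad a_e=1+\big\lceil\log_\gamma(4^{2^e}/\varepsilon)\big\rceil\quad(e\ge0).$$

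```
Algorithm 1: The Big Match with a restarted Morris counter
Start in Sleep(0,1). At each stage t:

In Sleep(e,l), where 1 <= l <= 2^e:
    do not stop
    with probability R^(-l)/2, go to Test(e,1)
    with probability R^(-l)/2, go to Sleep(e,l+1) if l < 2^e,
                               and to Sleep(e+1,l+1) if l = 2^e
    otherwise stay

In Test(e,k), where 1 <= k <= a_e:
    stop with probability (1 - 1/gamma) * gamma^(k - a_e)
    otherwise let k' = k + 1 - 2*y_t
    go to Test(e,k') if 1 <= k' <= a_e, and to Sleep(e,1) if not
```

### A. Description of the algorithm

1. While asleep, the machine ignores its input and runs the Morris counter.
2. An alarm erases the counter and starts a test. If the test ends without a stop, the counter restarts.
3. Only the *era* $e$ is retained throughout. It records the highest level reached so far, up to a factor of two.
4. The tests of era $e$ are long enough that their total expected loss is negligible.

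### B. Number of states in our machine

Since $\log\gamma\ge\varepsilon$, the number of states of era $e$ is
$$2^e+a_e\le 2^e+2+\varepsilon^{-1}\big(2^{e+1}+\log(1/\varepsilon)\big)\le2^eB .$$
Number the states era by era. During era $e$ we then have $S_n\le2^{e+1}B$.

For $e\ge1$, let $E_e$ be the event that the first sojourn at level $2^{e-1}$ takes place and lasts at most $R^{2^{e-2}}$ stages. By Lemma 1,
$$\sum_{e\ge1}\Pr(E_e)\le\sum_{e\ge1}R^{-2^{e-2}}\le2R^{-1/2}\le\delta .$$
If $E_e$ fails and stage $n$ lies in era $e$, then $n>R^{2^{e-2}}$. In that case $S_n\le8B\log n/\log R\le c\log n$. This proves the first memory bound of Theorem 1. The second follows from the Borel–Cantelli lemma.

### C. Analysis of the algorithm

By averaging, it suffices to consider a fixed sequence $(y_t)$. Lemma 3 shows that stopping is almost a fair bet, and Lemma 5 shows that the machine stops whenever it needs to. Lemma 4 supplies the starting times from which a test succeeds.

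Let $W_0$ and $W_1$ be the probabilities of stopping on input 0 and on input 1, respectively.

**Lemma 3.** *We have $W_1-\gamma W_0\le\varepsilon$.*

*Proof.* By Lemma 1, era $e$ contains at most $2^{2^e}$ tests in expectation. By Lemma 2, each of them contributes at most $\gamma^{1-a_e}\le\varepsilon4^{-2^e}$, conditionally on the past at its start. The total is at most $\varepsilon\sum_{e\ge0}2^{-2^e}\le\varepsilon$. ∎

Write $D_t=\sum_{u\le t}(1-2y_u)$.

**Lemma 4.** *Suppose that $D_n\ge3\beta n$ and $\beta n\ge\max\{a,2\}$. Then there are at least $\beta n/2$ stages $u$ with $\beta n\le u-1<n$ such that a test of length $a$ beginning at stage $u$ stops with probability at least $\varepsilon/2$.*

*Proof.* For each integer $h\in[\beta n,2\beta n]$, let $u-1$ be the last time up to $n$ at which $D$ equals $h$. These times are distinct and satisfy $h\le u-1<n$.

We have $D_t>h$ for $u\le t\le n$, and $D_n\ge h+a$. The position of the test at stage $t$ is $1+D_{t-1}-h$. Unless it stops earlier, the test therefore reaches position $a$ without falling to 0. There it stops with probability $1-1/\gamma\ge\varepsilon/2$. ∎

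**Lemma 5.** *If $\liminf_n\bar y_n<1/2$, then the machine stops almost surely, from any state at any stage.*

*Proof.* There is a $\beta>0$ such that $D_n\ge3\beta n$ for infinitely many $n$. Fix a starting stage and state. Take such an $n$, sufficiently large, and define $\ell$ by
$$R^{\ell-1}\le\beta n/16<R^\ell .$$
For large $n$ we have $\ell>2^{e}$, where $e$ is the starting era. Let $\sigma$ be the first stage at which the machine has either stopped or is asleep at level $\ell$. Up to stage $\sigma$, every era satisfies $2^e<2\ell$.

By Lemma 1, the expected time asleep before $\sigma$ is at most $\beta n/4$. At each test stage before $\sigma$, the stopping probability is at least
$$(1-1/\gamma)\gamma^{1-a_e}\ge\varepsilon^24^{-2^e-1}\ge\varepsilon^2 16^{-\ell}/4 .$$
The expected number of such stages is thus at most $4\cdot16^\ell/\varepsilon^2$. This is $o(n)$, because $R\ge64$. Markov's inequality now gives $\Pr(\sigma\le\beta n)\ge1/2$ for large $n$.

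Suppose that the machine is asleep at level $\ell$ at stage $\sigma\le\beta n$. Its current test length is $O(\log n)$, so Lemma 4 applies. For each stage $u$ given by that lemma, the present sojourn ends in a test beginning at $u$ with probability at least
$$\tfrac12R^{-\ell}(1-R^{-\ell})^n\ge\frac{8\,e^{-32/\beta}}{R\beta n},$$
where the $e$ in $e^{-32/\beta}$ is Euler's number. These events are disjoint. Hence the machine stops with probability at least
$$\frac12\cdot\frac{\beta n}{2}\cdot\frac{8\exp(-32/\beta)}{R\beta n}\cdot\frac\varepsilon2=\frac{\varepsilon}{R}\exp(-32/\beta).$$

This bound does not depend on the starting stage or state. The conditional probability of eventually stopping is therefore always bounded away from zero. By Lévy's zero-one law, the machine stops almost surely. ∎

We can now complete the proof of Theorem 1. Either the machine stops almost surely, or its lim inf payoff is at least $1/2$ when it never stops. In both cases
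$$\mathbb E\big[\liminf\bar r_n\big]\ge W_0+\tfrac12(1-W_0-W_1)=\tfrac12-\tfrac12(W_1-W_0)\ge\tfrac12-\varepsilon ,$$
because Lemma 3 gives $W_1-W_0\le\varepsilon W_0+\varepsilon\le2\varepsilon$. ∎

## V. Lower Bounds

In both lower bounds the opponent tosses coins that favor 1 and then switches to coins that favor 0. We show that a small machine can react to the switch at only a few time scales.

Let $P$ and $Q$ be substochastic matrices on $[m]$. The mass missing from row $x$ is the probability of *exiting*, denoted $P(x,\partial)$ and $Q(x,\partial)$. Call the matrices *$\kappa$-comparable* if
$$\kappa^{-1}P(x,z)\le Q(x,z)\le\kappa P(x,z)\qquad\text{for all }x\in[m],\ z\in[m]\cup\{\partial\}.$$
Fix an initial subprobability row vector $\mu$ and an integer $K\ge1$. Let $d_t$ be the probability that the chain makes $t$ steps of $P$ without exiting, and then exits within $Kt$ steps of $Q$.

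**Lemma 6.** *If $P$ and $Q$ are $\kappa$-comparable, then*
$$\sum_{t\ge1}\frac{d_t}{t}\le(K+1)\big(1+24(\kappa-1)m\big).$$

To apply the lemma, restrict a machine to its states $[m]$, and count both stopping and leaving $[m]$ as exiting. Let $P$ and $Q$ be its transition matrices under $\mathsf{Bern}(p)$ and $\mathsf{Bern}(1-p)$ inputs, where $1/2<p<1$. Every entry, including every exit probability, is a nonnegative combination of $p$ and $1-p$. The matrices are therefore $\kappa$-comparable with $\kappa=p/(1-p)$.

### A. Proof of Lemma 6

We may assume that all exit probabilities are positive. Indeed, multiplying both matrices by $1-\xi$ preserves comparability, and each $d_t$ is continuous as $\xi\to0$.

Let $L=I-P$, and let $b=L\mathbf 1$ and $b'=(I-Q)\mathbf 1$ be the exit vectors. We identify a vector $\zeta\in\mathbb R_+^m$ with a diagonal matrix when convenient. For $\lambda\ge0$, define
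$$G_\lambda^\zeta=(\lambda I+L+\zeta)^{-1},\qquad G_\lambda=G_\lambda^0,$$
$$g_\lambda=(\lambda I+I-Q)^{-1}b',\qquad\theta(x)=(I-Q)^{-1}(x,x)\ge 1 .$$

Let $X_t$ be the continuous-time chain with generator $-L$. Then
$$G_\lambda^\zeta(x,z)=\mathbb E_x\int_0^\infty\exp\Big(-\lambda t-\int_0^t\zeta(X_u)\,du\Big)\mathbf 1\{X_t=z\}\,dt. \tag{1}$$
In particular, these entries are nonnegative and nonincreasing in $\lambda$ and $\zeta$, and $G_\lambda(z,x)\le G_\lambda(x,x)$. The same facts hold for $Q$.

Expanding the two inverses and integrating term by term gives
$$\int_0^\infty\mu G_\lambda g_\lambda\,d\lambda=\sum_{t\ge0,\ u\ge1}\frac{\mu P^tQ^{u-1}b'}{t+u}\ \ge\ \frac1{K+1}\sum_{t\ge1}\frac{d_t}t. \tag{2}$$

It remains to bound the integral in (2). Roughly, each visit of the $P$-chain to $x$ accounts for only $O((\kappa-1)/\theta(x))$ of the difference between the two chains. A state visited $O(\theta(x))$ times therefore contributes $O(\kappa-1)$ over the entire run. To handle states visited more often, we add a killing rate $\zeta$. Lemma 7 chooses this rate, Lemma 8 bounds its cost, and Lemma 9 compares the chains.

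Put $A(\zeta)=\ln\det(L+\zeta)-\ln\det L$.

**Lemma 7.** *There is a $\zeta\ge0$ such that*
$$G_0^\zeta(x,x)\le2\theta(x)\ \text{ for all }x,\qquad\sum_x\zeta(x)\theta(x)\le2m\ln\kappa,\qquad A(\zeta)\le4m\ln\kappa .$$

*Proof.* By the matrix-tree theorem [13], $\det(L+\zeta)$ is a sum over the spanning trees of $[m]\cup\{\partial\}$ directed toward $\partial$. Each term is a product with one factor for each $x\in[m]$. The factor is $P(x,z)$ for an edge $x\to z\in[m]$, and $b(x)+\zeta(x)$ for an edge $x\to\partial$. Hence replacing $P$ by $Q$ changes the determinant by a factor in $[\kappa^{-m},\kappa^m]$, for every $\zeta\ge0$.

The derivative of $\ln\det(I-Q+\zeta)$ in $\zeta(x)$ is $(I-Q+\zeta)^{-1}(x,x)$, which is at most $\theta(x)$. Combining the two observations,
$$A(\zeta)\le\sum_x\zeta(x)\theta(x)+2m\ln\kappa\qquad\text{for all }\zeta\ge0. \tag{3}$$

By (3), the function $A(\zeta)-2\sum_x\zeta(x)\theta(x)$ tends to $-\infty$ as $\|\zeta\|\to\infty$. It therefore has a maximizer over $\zeta\ge0$. There its partial derivatives $G_0^\zeta(x,x)-2\theta(x)$ are nonpositive, which is the first claim. The maximum is at least the value $0$ taken at $\zeta=0$. Together with (3), this gives the other two claims. ∎

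Fix this $\zeta$ and let $u_\lambda=G_\lambda^\zeta\zeta$. Since $(\lambda I+L+\zeta)\mathbf 1\ge\zeta$, we have $0\le u_\lambda\le\mathbf 1$. We will use the resolvent identity
$$G_\lambda-G_\lambda^\zeta=G_\lambda^\zeta\,\zeta\,G_\lambda. \tag{4}$$

**Lemma 8.** *We have $\int_0^\infty\mu G_\lambda u_\lambda\,d\lambda\le8m\ln\kappa$.*

*Proof.* By (1) and the Markov property,
$$(\mu G_\lambda G_\lambda^\zeta)(x)=\mathbb E_\mu\iint_{0\le s\le t}\exp\Big(-\lambda t-\int_s^t\zeta(X_u)\,du\Big)\mathbf 1\{X_t=x\}\,ds\,dt .$$
Let $\tau_x$ be the first hitting time of $x$. Split the integral into the parts $s\ge\tau_x$ and $s<\tau_x$. In the second part, discard the killing before $\tau_x$. The strong Markov property gives
$$(\mu G_\lambda G_\lambda^\zeta)(x)\le(G_\lambda G_\lambda^\zeta)(x,x)+\mathbb E_\mu\big[\tau_xe^{-\lambda\tau_x};\,\tau_x<\infty\big]\,G_0^\zeta(x,x).$$

Multiply by $\zeta(x)$, sum over $x$, and integrate over $\lambda$. By (4), the first term yields
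$$\int_0^\infty\operatorname{tr}(G_\lambda-G_\lambda^\zeta)\,d\lambda=\Big[\ln\frac{\det(\lambda I+L)}{\det(\lambda I+L+\zeta)}\Big]_0^\infty=A(\zeta)\le4m\ln\kappa .$$
Since $\int_0^\infty\tau e^{-\lambda\tau}d\lambda\le1$, the second term yields at most
$$\sum_x\zeta(x)G_0^\zeta(x,x)\le2\sum_x\zeta(x)\theta(x)\le4m\ln\kappa .\qquad∎$$

Call $x$ *light at $\lambda$* if $G_\lambda(x,x)\le4\theta(x)$, and *heavy* otherwise. Let $\psi_\lambda(x)$ equal $1/\theta(x)$ if $x$ is light, and $0$ if it is heavy.

**Lemma 9.** *For every $\lambda>0$,*
$$g_\lambda\le G_\lambda b+2u_\lambda+2(\kappa-1)G_\lambda\psi_\lambda .$$

*Proof.* Write $g=g_\lambda$, and let $U$ denote the right-hand side. Note that $g(x)=\mathbb E_x(1+\lambda)^{-T}\le1$, where $T$ is the step at which the $Q$-chain exits.

*Heavy states.* By (4),
$$G_\lambda(x,x)-G_\lambda^\zeta(x,x)=\sum_zG_\lambda^\zeta(x,z)\zeta(z)G_\lambda(z,x)\le u_\lambda(x)\,G_\lambda(x,x).$$
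Lemma 7 gives $G_\lambda^\zeta(x,x)\le2\theta(x)$. If $x$ is heavy, it follows that $u_\lambda(x)\ge1/2$, and so $U(x)\ge1\ge g(x)$.

*Light states.* Set $g(\partial)=1$, and let the sums over $z$ in this paragraph include $\partial$. The definition of $g$ reads
$$\lambda g(x)=\sum_zQ(x,z)\big(g(z)-g(x)\big). \tag{5}$$
Let $h(z)$ be the probability that the $Q$-chain started at $z$ exits before visiting $x$, with $h(x)=0$ and $h(\partial)=1$. The Markov property gives $g(z)\le h(z)+g(x)$. Also $\sum_zQ(x,z)h(z)=1/\theta(x)$, because both sides equal the probability of never returning to $x$.

The positive terms in (5) thus sum to at most $1/\theta(x)$. The left side of (5) is nonnegative, so the absolute values of the negative terms also sum to at most $1/\theta(x)$. Since $|Q-P|\le(\kappa-1)Q$, we obtain
$$\big[(\lambda I+L)g\big](x)-b(x)=\sum_z(Q-P)(x,z)\big(g(z)-g(x)\big)\le\frac{2(\kappa-1)}{\theta(x)} .$$
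Furthermore, $[(\lambda I+L)u_\lambda](x)=\zeta(x)(1-u_\lambda(x))\ge0$. Hence $(\lambda I+L)(U-g)\ge0$ at every light state.

*Conclusion.* Suppose that $U-g$ has a negative minimum, attained at $x$. Then $x$ is light. But at a negative minimum,
$$\big[(\lambda I+L)(U-g)\big](x)\le(\lambda+b(x))\,(U-g)(x)<0,$$
which is a contradiction. ∎

We now insert Lemma 9 into (2), using $\int_\alpha^\infty G_\lambda^2\,d\lambda=G_\alpha$.

- The first term contributes $\mu G_0b=\mu\mathbf 1\le1$.
- The second contributes at most $16m\ln\kappa$, by Lemma 8.
- For the third, the values $\lambda\ge0$ at which $x$ is light form a half-line $[\lambda_x,\infty)$. State $x$ therefore contributes
$$\frac{2(\kappa-1)}{\theta(x)}\,(\mu G_{\lambda_x})(x)\le\frac{2(\kappa-1)}{\theta(x)}\,G_{\lambda_x}(x,x)\le8(\kappa-1).$$

Since $\ln\kappa\le\kappa-1$, the total is at most $1+24(\kappa-1)m$. This proves Lemma 6. ∎

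### B. Proof of Theorem 2

We may take $f$ to be positive and integer valued. Fix $\eta\in(0,1/2)$, and let $p=1-\eta$ and $K=\lceil1/\eta\rceil$. The opponent plays independent $\mathsf{Bern}(p)$ bits, except on a sequence of intervals, called *dips*, where she plays $\mathsf{Bern}(\eta)$ bits.

Suppose that the first $j-1$ dips have been placed and end by stage $t_0$. For a large $N$, apply Lemma 6 with $m=f(N)$. Take $\mu$ to be the law of $M_{t_0+1}$, restricted to the event that the machine has not stopped by stage $t_0$ and $S_{t_0+1}\le m$.

The sum of $1/t$ over $\sqrt N\le t\le N/2$ is $\frac12\ln N-O(1)$. Since $\liminf f(N)/\log N=0$, there are arbitrarily large $N$ for which some $t$ in this range satisfies
$$d_t\le\eta2^{-j}.$$
Choose such an $N=N_j\ge\max\{t_0^2,16\}$ and such a $t$. Place dip $j$ on the $Kt$ stages that follow stage $t_0+t$.

Let $B_j$ be the event $S_{t_0+t+1}>f(N_j)$, and note that $t_0+t+1\le N_j$. By the definition of $d_t$,
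$$\Pr(\text{stop during dip }j,\ B_j^c)\le\eta2^{-j}.$$

We bound the events $B_j$ under each of the two hypotheses.

- Suppose that the machine uses memory $f$. The probability of $B_j$ is the same as against the opponent who plays only the first $j-1$ dips. Taking $N_j$ large enough therefore ensures $\Pr(B_j)\le\eta2^{-j}$. In this case we set $\delta=0$ below.
- Under the second hypothesis, $\bigcup_jB_j$ implies that $S_n>f(n)$ for some $n$. Its probability is thus at most $\delta$.

In either case, the machine stops during a dip with probability at most $2\eta+\delta$. The decision to stop at a stage is independent of the bit played at that stage. Hence the machine stops on a 0 outside the dips with probability at most $\eta$.

At the end of each dip, $\mathbb E\,\bar y_n\le\eta+(t_0+t)/(Kt)\le3\eta$. Fatou's lemma gives $\mathbb E\liminf\bar y_n\le3\eta$. Finally,
$$\liminf\bar r_n\le\mathbf 1\{\text{stop on a }0\}+\liminf\bar y_n ,$$
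so $V\le6\eta+\delta$. Letting $\eta\to0$ completes the proof. ∎

### C. Proof of Theorem 3

Let $\alpha=5\varepsilon\le1/4$, $p=\frac12+\alpha$ and $K=4$. Then $\kappa-1=2\alpha/(\frac12-\alpha)\le40\varepsilon$.

Fix $t\ge n_0$. The opponent plays $\mathsf{Bern}(p)$ bits for $t$ stages, and then $\mathsf{Bern}(1-p)$ bits for $4t$ stages. Let $\rho$ be the probability that the machine stops in the second phase.

In the first phase, each expected stage payoff is at most $\frac12+\alpha$. Now consider a stage of the second phase. Its expected payoff is $\frac12+\alpha$ given that the machine has stopped in the second phase by then. It is $\frac12-\alpha$ given that the machine stopped in the first phase, or is still continuing. Therefore
$$-\varepsilon\le\mathbb E\,\bar r_{5t}-\tfrac12\le\frac{\alpha\,\big(1+4(2\rho-1)\big)}5=\varepsilon(8\rho-3),$$
which forces $\rho\ge1/4$.

For large $N$, we have $\Pr(S_N>f(N))\le1/8$ against an opponent who plays $\mathsf{Bern}(p)$ forever. Apply Lemma 6 with $m=\lfloor f(N)\rfloor$, starting from state 1. For $n_0\le t<N$ we have $d_t\ge\frac14-\frac18$. Consequently
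$$\tfrac18\ln(N/n_0)\le5\big(1+960\,\varepsilon f(N)\big).$$
The theorem follows, since $\ln2/38400>10^{-5}$. ∎

## VI. Memory Complexity of Absorbing Games

In an absorbing game, the players choose actions $i$ and $j$ from finite sets and the stage payoff is $g(i,j)$. With probability $\pi(i,j)$ the game is then absorbed, and all later payoffs equal $g^*(i,j)$. The opponent sees all past actions.

A machine now draws its action from a distribution that depends on its state. It draws its next state from a distribution that depends on its state and on both actions.

We prove Theorem 4 by reducing the game to two mixed actions, in the spirit of Kohlberg [4]. As in [1], we feed the bias machine with artificial coins whose bias encodes the quantity to be averaged.

### A. Description of the algorithm

Put $w=v-\varepsilon$. For a mixed action $x$, define
$$\Delta(x,j)=\sum_ix(i)\,\pi(i,j)\big(g^*(i,j)-w\big).$$
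The $\lambda$-discounted values $v_\lambda$ converge to $v$ as $\lambda\to0$ [4]. By Shapley's equation [14], there are mixed actions $x_\lambda$ such that, for every $j$,
$$(1-\lambda)\sum_ix_\lambda(i)\,\pi(i,j)\big(g^*(i,j)-v_\lambda\big)\ge\lambda\big(v_\lambda-g(x_\lambda,j)\big).$$

Let $x$ be a limit point of $x_\lambda$ as $\lambda\to0$. Choose $\lambda\le1/2$ with $v_\lambda\ge w$ and $\|x_\lambda-x\|_1\le\varepsilon$. Set
$$x'=x_\lambda,\qquad\nu=\frac\lambda{1-\lambda}\le1,\qquad d(j)=w-4\varepsilon-g(x,j)\in[-2,1].$$
Then, for every $j$,
$$\Delta(x,j)\ge0,\qquad\Delta(x',j)\ge\nu\big(d(j)+3\varepsilon\big). \tag{6}$$

Run Algorithm 1 on private coins $y_t\sim\mathsf{Bern}\big(\frac12-\frac14d(j_t)\big)$. When the algorithm would stop, the player instead *probes*: he plays $x'$ and moves to $\mathrm{Sleep}(e,1)$. At all other stages he plays $x$.

This defines a machine, since the decision to probe can be sampled conditionally on the action played. The state count of Section IV-B applies unchanged.

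### B. Analysis of the algorithm

Fix a horizon $n$. Let $W_0$ and $W_1$ be the expected numbers of probes up to stage $n$ with coin 0 and coin 1, respectively. The proof of Lemma 3 still gives $W_1-\gamma W_0\le\varepsilon$.

Let $g^*$ denote the realized absorbing payoff. Since $\mathbb E[1-2y_t\mid j_t]=d(j_t)/2$, the inequalities (6) yield
$$\mathbb E\big[g^*-w;\ \text{absorbed by stage }n\big]\ge\nu\big(2(W_0-W_1)+3\varepsilon(W_0+W_1)\big)\ge\nu\varepsilon\,(W_0+W_1-2).$$
The left side is at most 2. Letting $n\to\infty$, we see that the number of probes is almost surely finite, and that
$$\mathbb E[g^*-w;\ \text{absorbed}]\ge-2\varepsilon. \tag{7}$$

Next fix a stage $t_1$ and condition on the past. Generate a reference continuation, together with its coins, in which the player uses $x$ forever. Do this independently of the machine's remaining internal randomness. The actual play can be coupled to agree with the reference play until the next probe.

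Apply Lemma 5 conditionally on the reference play. If that play is never absorbed and its coins satisfy $\liminf\bar y_n<1/2$, then another probe occurs almost surely. This holds for every $t_1$, and there are only finitely many probes. Hence $\liminf\bar y_n\ge1/2$ almost surely on the event of no absorption.

On that event, the strong law for bounded martingale differences gives
$$\limsup_n\frac1n\sum_{t\le n}d(j_t)\le0\qquad\text{and}\qquad\bar r_n-\frac1n\sum_{t\le n}g(x,j_t)\to0 .$$
Thus $\liminf\bar r_n\ge w-4\varepsilon$ when there is no absorption. Combining this with (7) gives $V\ge w-6\varepsilon=v-7\varepsilon$. ∎

## VII. Conclusions and open problems

Without a clock, the three standard payoff criteria in the Big Match have different memory costs. Any unbounded growth suffices for the lim sup [6]. The lim inf needs a positive multiple of $\log n$ states, and any positive multiple will do. Uniform $\varepsilon$-optimality needs $\Theta(\varepsilon^{-1}\log n)$ states. Several questions remain.

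- Algorithm 1 relies on the opponent not knowing when a test is running. Which stochastic games, beyond absorbing games, admit $c\log n$ states for every $c>0$?
- What is the best constant in Theorem 3, and does hiding the state change it?
- Theorem 2 assumes that the probability of exceeding the memory bound either vanishes, or is at most $\delta$ over the whole play. What happens for the lim inf when a fixed failure probability is allowed separately at each horizon? Theorem 3 covers this weaker requirement for uniform optimality.

## Appendix

### A. Proof of Lemma 1

The first claim is a union bound over at most $R^{\ell/2}$ stages, each of which ends the sojourn with probability $R^{-\ell}$.

For the second, every run of the counter reaches level $\ell+1$ before an alarm with probability at least $2^{-\ell}$. The expected number of failed runs is therefore at most $2^\ell$.

For the third, a sojourn at level $i<\ell$ is followed by a direct climb to level $\ell$ with probability $2^{-(\ell-i)}$. There are thus at most $2^{\ell-i}$ such sojourns in expectation, each with conditional mean length $R^i$. Since $R\ge4$,
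$$\sum_{i<\ell}2^{\ell-i}R^i\le\frac{2R^{\ell-1}}{1-2/R}\le4R^{\ell-1}.\qquad∎$$

### B. Proof of Lemma 2

Let $\phi_k=\gamma^{k-a}$, so that
$$\phi_k-\phi_{k-1}=s_k,\qquad\phi_{k+1}-\phi_k=\gamma s_k .$$
Define a process $Z$ that equals $\phi_k$ while the test is at position $k$. It equals $1$ after a stop on input 1, equals $-\gamma$ after a stop on input 0, and equals $0$ after the test ends in any other way.

From position $k$, the expected next value of $Z$ is at most $s_k+\phi_{k-1}=\phi_k$ on input 1. It is at most $-\gamma s_k+\phi_{k+1}=\phi_k$ on input 0. Hence $Z$ is a bounded supermartingale that starts at $\gamma^{1-a}$.

At every time, $Z$ is at least the indicator of a stop on 1 minus $\gamma$ times the indicator of a stop on 0. Taking expectations proves the claim at every finite horizon, and hence also in the limit. ∎
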